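# Physical measures of Riccati foliations without integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti, Gómez-Mont and Vila-Freyer proved that the foliated geodesic flow of a Riccati foliation has an SRB measure if it has a section of largest expansion. We give a necessary and sufficient condition, in terms of the monodromy group alone, for every irreducible monodromy in any dimension and for every monodromy in PGL(2,ℂ). No integrability is assumed. For strongly irreducible monodromy we also classify the horocycle-invariant lifts of the Liouville measure, and find the exact growth rate of the holonomy at scale t log t. The last result answers a question of Hussenot.

## 1. Introduction

Let S = Γ\H² be an oriented hyperbolic surface of finite area. Let X = T¹S, with Liouville probability measure m. Let V = ℂⁿ with n ≥ 2, and let ρ: Γ → PGL(V) be a representation. The unit tangent bundle of the associated Riccati foliation is

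$$X_\rho=\Gamma\backslash\big(T^1H^2\times\mathbb P(V)\big).$$

The geodesic flow g_t and the unstable horocycle flow u_s act on the first factor. They satisfy g_t u_s = u_{se^t} g_t and generate the affine group P. Write U = {u_s}, and let v^± be the endpoints of the geodesic through v.

A *lift* is a probability measure projecting to m. The *basin* of a probability measure μ is the set of points q such that (1/T)∫₀ᵀ δ_{g_t q} dt → μ. The measure μ is *SRB* if its basin has positive Lebesgue measure.

Fix a Dirichlet polygon D, with part of its boundary removed to make it an exact fundamental domain. Lift v ∈ X to a vector based in D. Let γ_t(v) ∈ Γ be such that g_t v is then based in γ_t D. In the resulting trivialisation the flow is (v,w) ↦ (g_t v, ρ(γ_t)⁻¹w).

A *section of largest expansion* is given by a measurable invariant splitting V = F_v ⊕ G_v, with dim F_v = 1, such that for almost every v

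$$|\rho(\gamma_t)^{-1}w_1|\,/\,|\rho(\gamma_t)^{-1}w_2|\to\infty\qquad(0\ne w_1\in F_v,\ 0\neq w_2\in G_v)$$

as t → ∞ with g_t v in any fixed compact set.

### Previous results

* The main theorem of [BGV] says that a section of largest expansion yields an SRB measure whose basin has full measure. That paper constructs such sections when the cocycle is integrable with simple top Lyapunov exponent, and for Schottky representations. Integrability fails exactly when the monodromy at some cusp has eigenvalues of different moduli.
* For integrable Zariski dense representations the Lyapunov spectrum is simple [EM, BF].
* For transversely conformal foliations of closed manifolds with negatively curved leaves, SRB measures exist if there is no transverse invariant measure. See [AY], which follows work of Deroin–Kleptsyn and Bonatti–Gómez-Mont–Martínez.
* Bonatti, Eskin and Wilkinson [BEW], extending [BG], proved that the U-invariant lift is unique if ρ is irreducible, integrable and has simple top exponent.
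* In the non-integrable Schottky case, [BGV] predicts that the exponents are ±∞. For Brownian paths and n = 2, Hussenot [H] proved that liminf log‖Hol_t‖/(t log t) is finite. He asked whether it is positive in the non-integrable case, and whether at least log‖Hol_t‖/t → ∞.

### Results

Let Σ ⊂ End(V) be the closure of the set of all matrices representing elements of ρ(Γ). It is a semigroup, stable under scalars. Let r be the least rank of a nonzero element of Σ.

If ρ is irreducible, Σ contains a projection π of rank r (Lemma 1). Fix one and put

$$E=\pi V,\qquad M=\mathbb P(\pi\Sigma\pi)\subset \mathrm{PGL}(E).$$

Then M is a compact group. To each M-orbit ζ ⊂ ℙ(E), Proposition 3 attaches a P-invariant lift μ_ζ that is ergodic for g_t. Distinct orbits give measures with disjoint supports.

**Theorem A.** *Let ρ be irreducible.*

1. *An SRB measure exists if and only if M is transitive on ℙ(E). It is then unique and ergodic, and its basin has full Lebesgue measure.*
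2. *A section of largest expansion exists if and only if ρ is strongly irreducible and r = 1.*
3. *If ρ is strongly irreducible, Lebesgue almost every point lies in the basin of some μ_ζ, whether or not M is transitive.*

Here *strongly irreducible* means that no finite nonempty family of nonzero proper subspaces is invariant.

**Theorem B.** *Let ρ: Γ → PGL(2,ℂ) be arbitrary. There is no SRB measure if ρ(Γ) has two fixed points in ℂP¹, or if its closure is compact and not conjugate to PU(2). In every other case there is an SRB measure whose basin has full Lebesgue measure.*

**Theorem C.** *Let ρ be strongly irreducible. The U-invariant lifts are exactly the averages ∫ μ_ζ dλ(ζ). Each μ_ζ is ergodic for U and mixing for g_t. In particular, the U-invariant lift is unique if and only if M is transitive on ℙ(E).*

For the last theorem, represent ρ by matrices with |det| = 1. Let p_1,…,p_q be primitive loops around the cusps, and set

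$$\kappa=\frac1{2\pi^2|\chi(S)|}\sum_{j=1}^q\log\frac{\text{largest modulus of an eigenvalue of }\rho(p_j)}{\text{smallest modulus of an eigenvalue of }\rho(p_j)} .$$

(In this formula π is the number.) Let z_t ∈ H², with z_0 ∈ D, be either an m-random geodesic or a Brownian path with generator Δ and any starting point. Define γ_t by z_t ∈ γ_t D, and put N_t = log‖ρ(γ_t)⁻¹‖.

**Theorem D.** *Let ρ be strongly irreducible. For both processes, N_t/(t log t) → κ in probability. For every compact K ⊂ S of positive area, almost surely*

$$\liminf_{t\to\infty,\ \Gamma z_t\in K}\ \frac{N_t}{t\log t}=\kappa .$$

*If n = 2, the same holds with the liminf taken over all times.*

For n = 2, with the fibres trivialised over D, Hussenot's ‖Hol_t‖ is e^{2N_t}. So both of his questions have a positive answer, and the liminf equals 2κ. It also follows that the growth exponents of the two singular values are ±∞ for every non-integrable strongly irreducible ρ, which includes the Schottky case.

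**Examples.** The group Γ surjects onto a free group of rank two. So it has representations with dense image in the quaternionic group SL_k(ℍ) ⊂ SL_{2k}(ℂ), k ≥ 2.

* On ℂ^{2k} we have Σ = ℂ·Mat_k(ℍ), r = 2 and M = PU(2). There is an SRB measure with full basin and a unique U-invariant lift, but no section of largest expansion.
* On Sym²ℂ^{2k} we have r = 3 and M ≅ SO(3), which is not transitive on ℂP². Almost every orbit has limiting statistics, but there is no SRB measure.

We make no claim about reducible ρ with n ≥ 3.

### Tools and credit

The semigroup method comes from Furstenberg and Guivarc'h–Raugi [GR]. Proposition 3 and Theorem A(3) are counterparts of results of Benoist–Quint [BQ] on random walks. Lemma 2 uses an argument of Chaika–Eskin [CE]. Step 1 of §6 adapts an idea of [BG, BEW]. The scale t log t for cusp excursions goes back to Khinchin's theorem on continued fractions; see [G].

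We use the mixing of g_t and the ergodicity of U on (X,m). We also use Mautner's lemma: in a unitary representation of P, every eigenvector of (g_t) is U-invariant. Two further known results are needed.

**(W) Winding** ([R] for compact S; [LJ1, LJ2, ELJ]). Let h: Γ → ℝ be a nonzero homomorphism. Under m, h(γ_t)/√t converges in law to a nondegenerate Gaussian if h vanishes on all p_j. Otherwise h(γ_t)/t converges in law to a nondegenerate Cauchy variable. This is used only in Theorem B.

**(M) Decay of correlations** (the spectral gap of S, together with [CHH]). For f ∈ L²(X), let f = Σ f_k be its Fourier expansion under rotation of unit vectors, and put ‖f‖_* = Σ‖f_k‖₂. There are C, δ > 0 such that |Cov(f, f∘g_t)| ≤ Ce^{−δ|t|}‖f‖_*². This is used only in Theorem D.

## 2. Preliminaries

We write γ also for a matrix representing ρ(γ). A *projective limit* of a sequence of matrices is a nonzero limit of scalar multiples of a subsequence. Every sequence of nonzero matrices has one. If ρ is irreducible and a, b are nonzero matrices, then aγb ≠ 0 for some γ ∈ Γ.

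**Lemma 1.** *Let ρ be irreducible. Then Σ contains a projection π of rank r, and M is a compact group. Moreover 𝓕 = ℙ(Σπ) is a compact set of classes of injective maps E → V, and the following hold.*

1. *Each h ∈ Σ is zero or injective on the image of each c ∈ 𝓕. The maps γ|_{im c}, for γ ∈ Γ and c ∈ 𝓕, have uniformly bounded condition number.*
2. *Elements of 𝓕 with the same image differ by right multiplication by M. Elements of ℙ(πΣ) with the same kernel differ by left multiplication by M.*
3. *On the compact set Λ = ⋃_{c∈𝓕} ℙ(im c), the formula τ[ce] = M[e] defines a continuous map to M\ℙ(E). If [w] ∈ Λ, h ∈ Σ and hw ≠ 0, then [hw] ∈ Λ and τ[hw] = τ[w].*

*Proof.* Take a ∈ Σ of rank r and γ with aγa ≠ 0. Since r is minimal, b = aγ restricts to an automorphism of im a. Powers of b and their projective limits kill ker b, take values in im a, and have rank r. Their classes therefore form a compact subsemigroup of PGL(im a). A compact subsemigroup of a topological group is a group, and its identity gives π.

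By minimality of r, nonzero elements of Σπ are injective on E. In particular M is a compact subsemigroup of PGL(E), hence a group.

(1) Either hc = 0 or hc ∈ 𝓕. Also γ|_{im c} = (γc)c⁻¹, and 𝓕 is compact.

(2) If im c = im c′, choose γ with πγc ≠ 0. Then c′ = c(πγc)⁻¹(πγc′). If ker a = ker a′, choose c ∈ 𝓕 with ac ≠ 0. Then a′ = (a′c)(ac)⁻¹a.

(3) If [ce] = [c′e′], apply some πγ that does not kill ce. This gives M[e] = M[e′]. Continuity holds because 𝓕 × ℙ(E) → Λ is a quotient map. The last claim follows from (1). ∎

Put Λ_ζ = τ⁻¹(ζ).

For a compact Γ-space Y, let X_Y = Γ\(T¹H² × Y). The lifts on X_Y form a compact convex set. Since P is amenable, a P-invariant lift exists. The P-orbits in T¹H² are the fibres of v ↦ v⁻. So, by disintegration, P-invariant lifts correspond to *boundary maps*: measurable Γ-equivariant maps b ↦ θ_b from ∂H² to probability measures on Y. The conditional measure over v is θ_{v⁻}.

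Fix o ∈ H², and let ω_z be harmonic measure on ∂H² seen from z. For an equivariant family θ of measures of mass at most 1, put

$$\nu_z=\int\theta_b\,d\omega_z(b),\qquad \nu=\nu_o .$$

Then γν_z = ν_{γz}, and the measures ν_z are mutually equivalent.

Say that γ_k → b *conically* if γ_k o → b within bounded distance of a geodesic ray. By recurrence, almost every b has such a sequence. Fatou's theorem on nontangential limits shows that, for almost every b,

$$\gamma_k\gamma\,\nu\to\theta_b\quad\text{for all }\gamma\in\Gamma\text{ and all }\gamma_k\to b\text{ conically.}\tag{2.1}$$

Note that γ_t(v) → v⁺ conically when g_t v stays in a compact set. Also, almost everywhere convergence along such times, for every compact set, implies convergence in measure, because m is invariant.

**Lemma 2.** *For any ρ and Lebesgue almost every q ∈ X_ρ, every limit point of (1/T)∫₀ᵀ δ_{g_t q} dt is a P-invariant lift.*

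*Proof.* By Birkhoff's theorem on X, the limit points are g_t-invariant lifts for almost every q. Fix any q, a function φ ∈ C_c^∞(X_ρ), a number h ∈ ℚ and a bounded interval I. Put

$$F_t(s)=\varphi(g_tu_sq),\qquad f_t(s)=F_t(s+he^{-t})-F_t(s)=(\varphi\circ u_h-\varphi)(g_tu_sq).$$

These functions are bounded and O(e^t)-Lipschitz. For t′ ≥ t ≥ 0, a change of variable gives

$$\int_I f_tf_{t'}\,ds=\int_I\big(f_t(s-he^{-t'})-f_t(s)\big)F_{t'}(s)\,ds+O(e^{-t'})=O(e^{t-t'}).$$

So (1/T)∫₀ᵀ f_t dt has squared L²(I)-norm O(1/T). It tends to 0 for almost every s along T = k², and hence along all T by boundedness. Now use countably many φ, h, I, and Fubini's theorem. ∎

## 3. Boundary maps

**Proposition 3.** *Let ρ be irreducible. Every P-invariant lift on X_ρ is carried by X_Λ. The spaces X_𝓕 and X_{Λ_ζ} each carry exactly one P-invariant lift, denoted m̂ and μ_ζ respectively. These are ergodic for g_t, and μ_ζ depends continuously on ζ.*

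*Proof.* Let Y be ℙ(V) or 𝓕. For h ∈ Σ and a finite measure ν on Y, let hν be the image under h of the restriction of ν to the open set where h does not vanish. By Fatou's lemma, h ↦ ∫ f d(hν) is lower semicontinuous for each continuous f ≥ 0.

For almost every b, choose γ_k → b conically, a projective limit a of (γ_k), and γ′ ∈ Γ such that c_b := aγ′π is nonzero. Then c_b ∈ 𝓕.

Let θ be any nonzero equivariant family of measures on Y of mass at most 1. By (2.1) and semicontinuity, aγν ≤ θ_b for all γ ∈ Γ. By semicontinuity again, ahν ≤ θ_b for all h ∈ Σ. Take h = γ′kπ and average over k ∈ M:

$$\theta_b\ \ge\ c_b\,\lambda_\theta,\qquad\text{where }\lambda_\theta=\int_M k\pi\nu\,dk.\tag{3.1}$$

The support of ν is Γ-invariant, so by irreducibility π does not vanish on it. Hence λ_θ ≠ 0. Note that c_b does not depend on θ.

If Y = ℙ(V), then (3.1) gives θ_b(Λ) > 0. So the restriction of a boundary map to the complement of Λ must be zero.

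If θ is carried by Λ_ζ, or if Y = 𝓕, then λ_θ is a positive multiple of the invariant measure on ζ, respectively on M. By (3.1), two nonzero equivariant families on the same one of these spaces cannot be mutually singular. Apply this to the positive and negative parts of the difference of two boundary maps. This proves uniqueness.

Uniqueness and the ergodicity of m give P-ergodicity. Mautner's lemma then gives g_t-ergodicity. Continuity in ζ follows from uniqueness and compactness. ∎

**Proposition 4.** *Let ρ be strongly irreducible. There are measurable equivariant maps ξ and η from ∂H² to the subspaces of V of dimension r and of codimension r, respectively, with the following properties.*

1. *For each proper subspace W, ξ(b) ⊄ W for almost every b.*
2. *The boundary map of m̂ is Haar measure on the M-orbit {c ∈ 𝓕 : im c = ξ(b)}. The measure μ_{M[e]} is the image of m̂ under c ↦ [ce].*
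3. *For almost every (x,y), V = ξ(x) ⊕ η(y), and η(y) is the kernel of an element of πΣ.*
4. *If W has codimension r and ∫ dist(η(b),W) dω_{γ_k o}(b) → 0, then every projective limit of γ_k⁻¹ has kernel W. For almost every y, this applies with W = η(y) to all γ_k → y conically.*

*Proof.* Let θ be the boundary map of m̂, and put 𝓕_W = {c : im c ⊂ W}. Suppose ν(𝓕_W) > 0 for some proper W, and let d be the least dimension of such a W. The sets 𝓕_W with dim W = d have pairwise null intersections. So

$$\phi(z)=\max_{\dim W=d}\nu_z(\mathcal F_W)$$

is attained, and by only finitely many W. The function φ is bounded, continuous, subharmonic and Γ-invariant. Since S is a compact surface minus finitely many points, φ is constant.

By the maximum principle, a subspace that attains the maximum at one point attains it at every point. The finite set of maximisers is therefore Γ-invariant, contradicting strong irreducibility. Thus ν(𝓕_W) = 0 for all proper W.

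It follows that πν has mass 1, so (3.1) is an equality. Put ξ(b) = im c_b. It is determined by θ_b, so it is measurable and equivariant. This gives (1), and (2) follows using uniqueness.

The contragredient representation is strongly irreducible, and its semigroup is the transpose of Σ. Let η(b) be the annihilator of its subspace ξ*(b). Then η(b) is the kernel of an element of Σ. Multiplying on the left by a suitable πγ puts this element in πΣ. Now (3) follows from (1) and Lemma 1(1).

We prove (4) in its dual form. Suppose γ_kξ(b) → W′ in ω_o-measure, and let a be a projective limit of γ_k. By (1) and Lemma 1(1), a is injective on ξ(b) for almost every b, and so aξ(b) = W′. By (1) again, a⁻¹W′ = V. Hence im a = W′. The last sentence of (4) is Fatou's theorem. ∎

## 4. Proof of Theorem A

**A finite list of kernels.** Choose a nonzero subspace of least dimension among those with finite Γ-orbit. Let Γ′ be the finite-index subgroup preserving each of its translates. The translates are strongly irreducible under Γ′ and span V. So V = ⊕V_i for some of them.

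Let Σ_i and η_i be the objects attached to the action of Γ′ on V_i, with η_i = 0 if dim V_i = 1. Let 𝒦(b) be the finite set of proper subspaces ⊕K_i with K_i ∈ {V_i, η_i(b)}. For almost every b we claim:

> (∗) If γ_k → b conically, a is a projective limit of γ_k⁻¹, h ∈ Σ and ha ≠ 0, then ker(ha) ∈ 𝒦(b).

Pass to a subsequence lying in one coset of Γ′. Then a = f(⊕a_i) with f ∈ Γ and a_i ∈ Σ_i. By Proposition 4(4), each a_i is zero or has kernel η_i(b). In the same way hf = f′(⊕h_i) with f′ ∈ Γ and h_i ∈ Σ_i. A nonzero a_i has minimal rank in Σ_i, so h_i a_i is zero or has the same kernel as a_i. This proves (∗).

**Part 1.** If M is transitive, Proposition 3 shows that X_ρ has a unique P-invariant lift. By Lemma 2 its basin has full measure.

Suppose M is not transitive and μ is SRB. By Lemma 2 and Proposition 3, supp μ ⊂ X_Λ. Fix Γ(v_0,[w_0]) ∈ supp μ, put ζ = τ[w_0], and choose h ∈ πΣ with hw_0 ≠ 0. Then [hw_0] ∈ ζ.

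Let Γ(v,[w]) be in the basin, where b = v⁺ satisfies (∗) and w lies in no member of 𝒦(b). Its orbit accumulates at every point of supp μ. So there are t_k → ∞ and γ_k with

$$\gamma_k^{-1}(g_{t_k}v,[w])\to(v_0,[w_0]).$$

Then γ_k → b conically. If a is a projective limit of γ_k⁻¹, then aw ≠ 0 by (∗), so [aw] = [w_0]. Thus a′ = ha ∈ πΣ has its kernel in 𝒦(b), and [a′w] ∈ ζ.

By Lemma 1(2), the set {[w] : [a′w] ∈ ζ} depends only on ker a′. It is Lebesgue null, because ζ is a proper closed submanifold of the connected manifold ℙ(E). So the basin meets almost every fibre in a finite union of null sets. This is a contradiction.

**Part 2.** If ρ is strongly irreducible and r = 1, take F_v = ξ(v⁻) and G_v = η(v⁺). Along times in a compact set, every projective limit of γ_t⁻¹ kills G_v and not F_v, by Proposition 4. So this is a section of largest expansion.

Conversely, given such a section, every such projective limit kills the hyperplane G_v. Hence r = 1 and G_v ∈ 𝒦(v⁺). So G_v contains every V_i except one, say V_{i(v)}. The index i(v) is a flow-invariant function on Γ′\T¹H², so it is almost everywhere constant.

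If there were two or more summands, {w : w ∈ G_v for almost every v ∈ T¹H²} would be a nonzero proper Γ-invariant subspace. So there is one summand, and ρ is strongly irreducible.

**Part 3.** Choose countably many orbits ζ whose union is dense in ℙ(E), and apply Birkhoff's theorem to each μ_ζ. By Proposition 4(2), for almost every v there is a dense set of [w] ∈ ℙ(ξ(v⁻)) such that (v,[w]) is in the basin of μ_{τ[w]}.

Let φ ∈ C_c(X_ρ), viewed as a Γ-invariant function on T¹H² × ℙ(V). By Lemma 1(1), the functions [w] ↦ φ(g_t v,[w]) on ℙ(ξ(v⁻)) are equicontinuous. Also μ_{τ[w]} is continuous in [w]. So the conclusion holds for every [w] ∈ ℙ(ξ(v⁻)).

Finally let w = w_0 + w_1 with 0 ≠ w_0 ∈ ξ(v⁻) and w_1 ∈ η(v⁺). Along times in a compact set, every projective limit a of γ_t⁻¹ satisfies aw = aw_0 ≠ 0. Hence φ(g_t v,[w]) − φ(g_t v,[w_0]) → 0, and (v,[w]) is in the basin of μ_{τ[w_0]}. ∎

## 5. Proof of Theorem B

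**No fixed point.** Here ρ is irreducible and Theorem A applies. If ρ(Γ) is unbounded, then r = 1 and ℙ(E) is a point. Otherwise M is the closure of ρ(Γ), which is transitive exactly when it is conjugate to PU(2).

In the remaining cases Γ acts on ℂ by w ↦ α(γ)w + β(γ). Put h = log|α| and h_t(v) = h(γ_t(v)). The map v ↦ −g_t v preserves m and inverts γ_t. So h_t has a symmetric law.

**Exactly one fixed point, ∞.** The closure of ρ(Γ) is not compact, since a compact affine group has a fixed point in ℂ. By Lemma 2, it suffices to show that δ_∞ is the only boundary map.

Otherwise, restricting and normalising gives a boundary map θ carried by ℂ. Its measure ν is not a Dirac mass, because no point of ℂ is fixed. A family of affine maps A such that the measures Aν are tight in ℂ has bounded coefficients. Indeed, take two disjoint compact sets of positive ν-measure; each contains a point that A sends into a fixed compact set.

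Let γ_k → b conically, with b as in (2.1). Then the coefficients of γ_k are bounded. If α(γ_k) does not tend to 0, a subsequence converges to an invertible affine map A, and Aγν = θ_b for all γ. So ν is Γ-invariant, and ρ(Γ) has bounded coefficients. It then acts by isometries with a bounded orbit, and so fixes a point of ℂ. This is excluded.

Hence α(γ_k) → 0. So h_t → −∞ in measure, contradicting symmetry.

**Two fixed points, 0 and ∞.** If h = 0, then |w| is a continuous invariant function with values in [0,∞]. Each basin lies in one of its level sets, and these are null.

Let h ≠ 0. By (W), h_t/b_t converges in law to an atomless variable Y, where b_t is √t or t. In particular |h_t| → ∞ in measure.

Suppose μ is SRB. It is a lift, so in the trivialisation over D the bounded function tanh log|w| is continuous μ-almost everywhere. By Fubini's theorem there are w ∈ ℂ* and a set B ⊂ X of positive measure on which the time averages of tanh(log|w| − h_t) converge to a constant. Hence

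$$I_T=\frac1T\int_0^T\operatorname{sign}h_t\,dt$$

converges to a constant in L¹(B).

For fixed s, the family h_t∘g_s − h_t = h_s∘g_t − h_s is tight. So I_T∘g_s − I_T → 0 in L¹(X). Countably many translates of B cover almost all of X, so I_T converges to the same constant in L¹(X). By symmetry the constant is 0. Thus, for each fixed ε ∈ (0,1),

$$\frac1\varepsilon\int_0^\varepsilon\operatorname{sign}h_{(1+s)T}\,ds\to0\quad\text{in }L^1(X).\tag{5.1}$$

On the other hand h_{(1+s)T} = h_T + h_{sT}∘g_T. For 0 < s ≤ ε and δ > 0, this gives

$$\limsup_{T\to\infty} m\big(h_{(1+s)T}\,h_T\le0\big)\le \Pr(|Y|\le\delta)+\Pr(|Y|\ge\delta/\sqrt\varepsilon).$$

Choose δ, and then ε, so that the right side is at most 1/4. The integral of the function in (5.1) against sign h_T then has liminf at least 1/2. This is a contradiction. ∎

## 6. Proof of Theorem C

**Step 1. Every U-invariant lift is carried by Ξ = {(v,[w]) : w ∈ ξ(v⁻)}.**

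The set Ξ is P-invariant, and m is U-ergodic. So if the claim fails, there is a U-invariant lift μ′ with μ′(Ξ) = 0.

Work in the trivialisation over D. Let R_t(v) be the maximum of |γ_t⁻¹w_1|/|γ_t⁻¹w_0| over unit vectors w_0 ∈ ξ(v⁻) and w_1 ∈ η(v⁺). By Proposition 4, R_t → 0 in measure. Hence R_t∘g_{−t} → 0 in measure too.

Decompose w = w_0 + w_1 in this splitting, with w_1 ≠ 0. Let w′_0 + w′_1 be its image under the flow at time −t. Then

$$|w_0'|/|w_1'|\le R_t(g_{-t}v)\,|w_0|/|w_1|.$$

So the function d(v,[w]) = dist([w], ℙ(η(v⁺))) satisfies ∫ d∘g_{−t} dμ′ → 0.

This function is bounded, measurable in v and continuous in [w]. Its integral is therefore continuous on the set of lifts, by approximation in L¹(m; C(ℙ(V))). Any limit point of (1/T)∫₀ᵀ (g_{−t})_*μ′ dt is thus a P-invariant lift on which d vanishes almost everywhere.

But every P-invariant lift is carried by Ξ. Indeed, by Proposition 3 it is carried by X_Λ, and disintegrating over the invariant function τ writes it as an average of the μ_ζ. Since d > 0 on Ξ, we have a contradiction.

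**Step 2. The measure m̂ is U-ergodic.**

By Proposition 4(2), (X_𝓕, m̂) is a measurable principal M-bundle over X. Suppose it is not U-ergodic. By the Peter–Weyl theorem, there are a nontrivial irreducible unitary representation σ of M and a nonzero U-invariant vector-valued function F with

$$F(v,ck)=\sigma(k)^{-1}F(v,c).$$

Pointwise inner products of such functions are U-invariant functions on X, hence constant. So these functions form a finite-dimensional space, on which g_t acts unitarily. We may therefore assume that |F| = 1 and F∘g_t = e^{ist}F for some s ∈ ℝ. If s = 0, then F is constant by Proposition 3, which is impossible because σ is nontrivial. So s ≠ 0.

For each (v,c) there is a unique a ∈ ℙ(πΣ) with kernel η(v⁺) and ac = 1 in M. This identifies our bundle with the bundle of pairs (v,a), where Γ acts by a ↦ aγ⁻¹. The identification commutes with g_t. The stable horocycle flow acts on the pairs (v,a) and preserves the measure. By Mautner's lemma, F is invariant under this flow as well.

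Use coordinates (x,y,t) on T¹H². Here x = v⁻ and y = v⁺ are real, and t is the signed time from the top of the geodesic semicircle. The unstable and stable horocycles of v have Euclidean diameters |x−y|e^t and |x−y|e^{−t}.

Choose measurably c(x) with image ξ(x), and a(y) with kernel η(y). The invariance properties of F give unit vectors f_−(x), f_+(y) such that

$$F(v,c(x))=e^{is(t+\log|x-y|)}f_-(x),\qquad F(v,a(y))=e^{is(t-\log|x-y|)}f_+(y).$$

The frame corresponding to a(y) is c(x)(a(y)c(x))⁻¹. Hence, for almost every (x,y),

$$|x-y|^{-2is}=\big\langle\sigma\big(a(y)c(x)\big)f_-(x),\,f_+(y)\big\rangle.\tag{6.1}$$

Matrix coefficients of σ are polynomials in the entries of the faithful representation k ↦ k ⊗ (k⁻¹)ᵀ and their conjugates. So for fixed y, the right side of (6.1) is a rational function of the real coordinates of (c(x), f_−(x)). Its denominator is a power of |det a(y)c(x)|², which is nonzero for almost every x.

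Let d be the number of these coordinates. Any d+1 rational functions of d variables are algebraically dependent. So for distinct typical y_0,…,y_d there is a nonzero polynomial Q such that

$$Q\big((x-y_0)^{-2is},\dots,(x-y_d)^{-2is}\big)=0$$

for almost every x > max y_j, and hence for every such x.

Analytic continuation around y_j multiplies the j-th argument by a positive number different from 1, because s ≠ 0. It leaves the other arguments unchanged. Thus Q vanishes on a product of infinite sets, so Q = 0. This is a contradiction.

**Step 3. Conclusion.**

Let μ be a U-invariant lift. Choose (v,[w]) with law μ, and then a Haar-random c with image ξ(v⁻). By Step 1 we may form ((v,c), [c⁻¹w]). Its law is a U-invariant measure on X_𝓕 × ℙ(E), where U acts trivially on the second factor. The first marginal is m̂, which is ergodic, so the law is a product m̂ × λ. Therefore μ = ∫ μ_{M[e]} dλ[e].

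Each μ_ζ is a factor of m̂, so it is U-ergodic. On mean-zero functions, the spectral measures of U then have no atom at 0. Since g_t dilates the spectrum of U, correlations of functions with compact spectrum in ℝ∖{0} vanish for large t. Such functions are dense, so g_t is mixing. ∎

## 7. Proof of Theorem D

For Brownian motion it suffices to treat the two-sided stationary process, because the law at time 1 from any starting point is absolutely continuous. For both processes, write g_t for the time shift, Pr for the invariant probability, and x = z_{−∞}, y = z_{+∞}. The law of (x,y) is absolutely continuous.

Let J_t be 1/r times the logarithm of the modulus of the determinant of γ_t⁻¹: ξ(x) → γ_t⁻¹ξ(x), computed in orthonormal bases. This is an additive cocycle. We have N_t ≥ 0 and J_t ≤ N_t. By Lemma 1(1),

$$J_t=\log\|\gamma_t^{-1}|_{\xi(x)}\|+O(1).$$

Call a closed set K′ ⊂ S of positive area *admissible* if

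$$Q_{K'}=\sup\{N_t-J_t:\ t\ge0,\ \Gamma z_t\in K'\}<\infty\quad\text{almost surely.}$$

The nonnegative bounded harmonic function Ψ(z) = ∫ dist(η(b), η(y)) dω_z(b) satisfies Ψ(z_t) → 0 almost surely. This follows from Fatou's theorem for geodesics, and from martingale convergence for Brownian paths. By Harnack's inequality, Ψ(γ_t o) → 0 along times in a compact set.

Proposition 4(3,4) now shows that compact sets of positive area are admissible. In particular the family N_t − J_t is tight.

### Step 1. Convergence in probability

Consider first the geodesic flow. Use the cusp neighbourhoods of area 1. Their lifts are horoballs at uniformly positive distance from each other. So there are O(T) cusp excursions during [0,T], and the time outside the cusps contributes O(T) to J_T.

Normalise the j-th cusp so that p_j(z) = z+1 and the horoball is {Im z > 1}. An excursion is then described by endpoints x ∈ [0,1) and y, with |y−x| > 2. It contributes to J the amount

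$$\log\|\rho(p_j)^{-k}|_{\xi(x)}\|+O(1),\qquad k=\lfloor y-x\rfloor .$$

This is O(|k|), uniformly in x. Let ℓ_j^± be the logarithm of the spectral radius of ρ(p_j)^{∓1}. By Proposition 4(1), for almost every x the contribution is ℓ_j^±|k| + o(|k|) as k → ±∞.

Define f on X to be zero outside the cusps. In the j-th cusp put

$$f=\operatorname{Im}z\,\big(\ell_j^+(\cos\vartheta)^++\ell_j^-(\cos\vartheta)^-\big),$$

where ϑ is the angle with the horizontal. The integral of f over an excursion is ℓ_j^±|k| + O(1). Let e(x,y) be the absolute difference between this integral and the excursion's contribution to J. By dominated convergence,

$$\int_0^1e(x,x+s)\,dx=o(|s|).$$

Put R = T√(log T). The Liouville measure is proportional to dx dy dt/(x−y)². So the expected number of excursions with top in [0,T] and height above R is O(T/R) = o(1). The expected sum of e over the other excursions with top in [0,T] is

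$$O(T)\int_{2<|s|\le2R}\int_0^1e(x,x+s)\,dx\,\frac{ds}{s^2}=o(T\log T).$$

By stationarity, the incomplete excursions at times 0 and T contribute a tight family of errors. Let f_R be f set to zero above height R. We have shown that

$$J_T=\int_0^Tf_R\circ g_t\,dt+o(T\log T)\quad\text{in probability.}$$

Direct integration, with the Gauss–Bonnet formula for the area, gives ∫ f_R dm = κ log R. The angular factors have summable Fourier coefficients, so ‖f_R‖_*² = O(R). By (M), the variance of the time integral is O(TR) = o(T² log² T). Hence J_T/(T log T) and N_T/(T log T) tend to κ in probability.

For Brownian motion, z_t is the endpoint of an m-random geodesic segment with an independent length L_t, and L_t/t → 1 in probability. So the same limit holds.

### Step 2. The almost sure liminf

Let K be compact of positive area. Along some deterministic sequence t_k → ∞, the convergence in Step 1 is almost sure. By mixing, Γz_{t_k} ∈ K infinitely often, almost surely. So the liminf is at most κ.

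We now prove the lower bound along times in any admissible set K′. We may assume κ > 0. Fix a small ε > 0 and a compact set K_0 of normalised area greater than 1−ε. Enlarge K′ so that it contains the closed 1-neighbourhood of K_0. Put

$$\psi=\sup\{-J_t:\ t\ge0,\ \Gamma z_t\in K'\},\qquad J'_t=J_t+\psi-\psi\circ g_t .$$

The function ψ is finite, since −J_t ≤ N_t − J_t. By its definition, ψ ≥ −J_t + ψ∘g_t for t ≥ 0. So J′ is a *nonnegative* additive cocycle for t ≥ 0.

If Γz_t ∈ K′, then ψ∘g_t ≥ 0, and so N_t ≥ J_t ≥ J′_t − ψ. It therefore suffices to bound J′ from below.

By Step 1, for large L the event

$$B_L=\{\Gamma z_0,\Gamma z_L\in K_0,\ N_L\ge(1-\varepsilon)\kappa L\log L\}$$

has probability greater than 1−3ε. For Brownian motion let φ_L be its indicator. For the geodesic flow let φ_L be the average of its indicator over rotations by angles in [−e^{−L}, e^{−L}]. Such a rotation moves z_L by less than 1. So in both cases

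$$\varphi_L>0\ \Longrightarrow\ \Gamma z_L\in K'\ \text{ and }\ N_L\ge(1-\varepsilon)\kappa L\log L-O(1).\tag{7.1}$$

In both cases there are C, δ > 0 such that

$$|\mathrm{Cov}(\varphi_L,\varphi_L\circ g_t)|\le\min(1,Ce^{CL-\delta t})\qquad(t\ge0).$$

For Brownian motion this follows from the Markov property and the spectral gap. For the geodesic flow it follows from (M), since Cauchy–Schwarz gives ‖φ_L‖_*² = O(e^L). Thus (1/T)∫₀ᵀ φ_L∘g_t dt has variance O(L/T).

Take T = (1+ε)^k and L = T^{1−ε}. By Chebyshev's inequality and Borel–Cantelli, almost surely for large k, we have φ_L∘g_t > 0 on a proportion at least 1−4ε of [0,T].

Choose C_0 so that the event G = {|ψ| ≤ C_0, Q_{K′} ≤ C_0} has probability greater than 1−ε. Apply Birkhoff's theorem to G. For large k, there is a set of t ∈ [0,T−L] of measure at least (1−7ε)T on which φ_L∘g_t > 0 and the shifts by t and by t+L both lie in G. For these t, (7.1) gives

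$$J'_L\circ g_t\ge(1-\varepsilon)\kappa L\log L-O(1).$$

Since J′ is nonnegative and additive,

$$L\,J'_T\ \ge\ \int_0^{T-L}J'_L\circ g_t\,dt\ \ge\ (1-7\varepsilon)\,T\,\big((1-\varepsilon)^2\kappa L\log T-O(1)\big).$$

As J′_T is nondecreasing in T, it follows that

$$\liminf_{T\to\infty}\frac{J'_T}{T\log T}\ge\frac{(1-7\varepsilon)(1-\varepsilon)^2}{1+\varepsilon}\,\kappa .$$

Letting ε → 0 along a sequence proves the lower bound.

### Step 3. All times, when n = 2

Again assume κ > 0, so that r = 1. Let S′ be S minus the open cusp neighbourhoods with non-diagonalisable monodromy. We claim that S′ is admissible.

If not, then with positive probability there are times t_k → ∞ along which N − J → ∞, with z_{t_k} in cusps of diagonalisable monodromy. Write γ_k = γ_{t_k}. After passing to a subsequence, the points γ_k⁻¹z_{t_k} ∈ D lie in a single horoball. Normalise it to {Im z > 1}, with stabiliser generated by p(z) = z+1. These points have bounded real part.

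Apply the Poisson formula in this half-plane to Ψ∘γ_k. The two halves of the boundary line, to the left and right of γ_k⁻¹z_{t_k}, each have mass 1/2. So each contains a point where Ψ∘γ_k ≤ 2Ψ(z_{t_k}). By Harnack's inequality there are integers j_k ≤ 0 ≤ j′_k with

$$\Psi(\gamma_kp^{j_k}o)\to0,\qquad\Psi(\gamma_kp^{j'_k}o)\to0 .$$

Let w_0 span ξ(x). By Proposition 4(3,4), the ratio

$$\|p^{-j}\gamma_k^{-1}\|^2\,\big/\,|p^{-j}\gamma_k^{-1}w_0|^2$$

is bounded in k at j = j_k and at j = j′_k.

Compute this ratio with the Hilbert–Schmidt norm, in a basis where ρ(p) = diag(λ,λ⁻¹). This changes it by a bounded factor. It becomes a quotient of two positive affine functions of |λ|^{4j}, so it is monotone in j. It is therefore bounded at j = 0. This contradicts N − J → ∞, so S′ is admissible.

It remains to treat times t in a cusp with non-diagonalisable monodromy. Let t_0 be the time at which the current excursion began. Then Γz_{t_0} ∈ S′, and t_0/t → 1 by Birkhoff's theorem.

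Up to factors from a finite set, γ_{t_0}⁻¹γ_t equals p^j. Both processes have finite linear speed, so

$$|j|\le\cosh d(z_{t_0},z_t)+O(1)=e^{O(t)}.$$

Since ρ(p) is a scalar multiple of a unipotent matrix, ‖ρ(p)^{±j}‖ = O(1+|j|). Hence N_t ≥ N_{t_0} − O(t). Step 2, applied to S′, gives the lower bound at these times too. ∎
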